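# How much can delays help selfish routing? Coordination mechanisms for unknown demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner may increase the latencies of a congested network, but must do so before the demand is known, and every added delay counts toward the social cost. Christodoulou, Mehlhorn and Pyrga showed that such a planner can beat the price of anarchy of $4/3$ on affine parallel links, by a margin that vanishes as the number of links grows. They asked whether a uniform margin exists, what happens for polynomial latencies, and whether anything can be done in general networks. We answer these questions for a single origin-destination pair. On any number of affine parallel links, the ratio $5/4$ is achievable. On parallel links of degree $d$, the best guarantee is $(1+o(1))\,d/(\mathrm e\ln d)$, a factor $\mathrm e$ below the price of anarchy. In every affine network with $m$ edges, the ratio can be brought to $4/3-\Omega(m^{-7})$ for all user equilibria, and to $4/3-\Omega(1/\log^2m)$ for those that minimize the potential.

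> *"Wisely and slow; they stumble that run fast."*
> William Shakespeare, *Romeo and Juliet*

## 1. Introduction

A ramp meter delays drivers in order to speed up traffic. When it works best, the threat of a wait keeps the highway uncrowded and nobody actually waits. On a busier day, the same rule may only add to the queue. Can one fixed rule improve on selfish routing whatever the demand turns out to be?

The benchmark for this question is the *price of anarchy*, the ratio of the equilibrium cost to the optimal cost. Its worst value is $4/3$ for affine latencies (Roughgarden and Tardos, 2002) and $(1+o(1))\,d/\ln d$ for polynomials of degree $d$ (Roughgarden, 2003).

Christodoulou, Mehlhorn and Pyrga (2014), henceforth CMP, let a planner raise the latencies before an adversary picks the demand. Their *engineered price of anarchy* compares the new equilibrium cost, added delays included, with the original optimum. For two affine links they showed that the best guarantee lies between $1.191$ and $1.192$. For $k$ links they obtained a bound below $4/3$ that tends to $4/3$ as $k\to\infty$. They left the following problems open:

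*a)* Is there a bound below $4/3$ that holds for any number of parallel links?

*b)* What can be achieved with polynomial latencies?

*c)* Are there mechanisms that work in general networks?

### 1.1. Our contributions

The answer to the first question is yes: $5/4$ is achievable on any number of affine links (Theorem 4.1).

For the second, we prove matching asymptotic bounds on parallel links (Theorem 5.1):

> *For polynomials of large degree, coordination improves the worst case by a factor of $\mathrm e$, and no more.*

For the third, we construct mechanisms that beat $4/3$ in every affine network with one origin-destination pair (Theorem 6.1). The margin depends only on the number $m$ of edges. It is inverse polynomial in $m$ for arbitrary user equilibria and inverse polylogarithmic for potential minimizers. We do not obtain a margin independent of $m$ in general networks.

### 1.2. Related work

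Coordination mechanisms were introduced by Christodoulou, Koutsoupias and Nanavati (2009). Our model is that of CMP, who also showed that discontinuous latencies are necessary. The device of a jump followed by a flat piece, which we use on parallel links, is theirs. Wang, Yeh and Chen (2016) gave step taxes for affine parallel links, with a margin that depends on the discrepancy between the links.

Christodoulou, Christoforidis, Sgouritsa and Vlachos (2025, 2026) study mechanisms that receive a prediction of the demand. These gain when the prediction is accurate, but their guarantees for arbitrary demand do not improve on the price of anarchy. The 2026 paper reports that, without predictions, positive results are known only for affine parallel links.

Cole, Dodis and Roughgarden (2006) count taxes as costs, for a known demand. Colini-Baldeschi, Klimm and Scarsini (2018) treat unknown demand, but do not count tolls as costs. From Colini-Baldeschi, Cominetti, Mertikopoulos and Scarsini (2020) we use the light and heavy traffic asymptotics stated in Fact 2.1.

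### 1.3. Outline of the paper

Section 2 sets up the model, and Section 3 describes the basic construction for parallel links. Sections 4, 5 and 6 take up the three questions in turn. The proofs are in the appendices.

## 2. Model and preliminaries

### 2.1. Network model

Consider a finite directed multigraph with one origin and one destination. A *flow* $f$ assigns nonnegative traffic to the simple paths between them. Its *rate* is $|f|$ and its load on edge $e$ is $f_e$. Each latency $\ell_e$ is a polynomial with nonnegative coefficients, and no path has identically zero latency. The *cost* and the *potential* of $f$ are
$$C(f)=\sum_e f_e\ell_e(f_e),\qquad B(f)=\sum_e\int_0^{f_e}\ell_e(t)\,dt .$$
Their minima over flows of rate $r$ are $\operatorname{Opt}(r)$ and $\Phi(r)$. Both functions are convex and vanish at $0$, and $\Phi\le\operatorname{Opt}$.

The minimizers of $B$ are the Wardrop equilibria (Beckmann, McGuire and Winsten, 1956). We fix one, $x(r)$, for each rate. Its used paths have latency $\lambda(r)=\Phi'(r)$, which is continuous in $r$. We write $\operatorname{Eq}(r)=r\lambda(r)$ and $\operatorname{PoA}(r)=\operatorname{Eq}(r)/\operatorname{Opt}(r)$.

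Suppose the degrees are at most $d$, and let $\kappa=(d+1)^{1/d}$. Since $\kappa^k\le k+1$ for $0\le k\le d$, we have $B(\kappa f)\le\kappa C(f)$. This gives the standard scaling relation
$$\operatorname{Opt}(r)\ge\Phi(\kappa r)/\kappa,\qquad\text{with equality if }d=1.\tag{2.1}$$

**Fact 2.1** (Colini-Baldeschi et al., 2020, Section 4 and Appendix B). *In each of the limits $r\to0$ and $r\to\infty$, we have $\operatorname{PoA}(r)\to1$, and $\Phi(r)$ is asymptotic to a positive multiple of a power of $r$.*

### 2.2. Mechanisms, equilibria, and the engineered price of anarchy

A *mechanism* is a family of nondecreasing, lower semicontinuous functions $\hat\ell_e\ge\ell_e$. Hats denote quantities computed with these latencies.

Following Bernstein and Smith (1994) and CMP, a flow $f$ is a *user equilibrium* if, for every used path $P$ and every path $Q$,
$$\sum_{e\in P\setminus Q}\hat\ell_e(f_e)\le\sum_{e\in Q\setminus P}\hat\ell_e(f_e+).$$
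The *engineered price of anarchy*, $\operatorname{ePoA}$, is the supremum of $\hat C(f)/\operatorname{Opt}(|f|)$ over user equilibria of all positive rates.

A minimizer of $\hat B$ at a given rate is a *Beckmann equilibrium* (cf. Correa, Schulz and Stier-Moses, 2004). Equivalently, its used paths are shortest for some prices $p_e\in[\hat\ell_e(f_e),\hat\ell_e(f_e+)]$. We call their common length a *level*.

By convex duality, the levels at rate $r$ are the subgradients of $\hat\Phi$ at $r$, so they are nondecreasing in $r$. If $L$ is any such level, every Beckmann equilibrium $f$ of rate $r$ minimizes $\hat B(g)-L|g|$ over all flows $g$, and $\hat C(f)\le rL$.

Beckmann equilibria exist and are user equilibria. On parallel links the two notions coincide, because the largest latency in use serves as a level.

## 3. First results

In Pigou's network, with latencies $t$ and $1$, add $1$ to the first latency for loads above $1/2$. The equilibrium is then optimal at every rate, and nobody incurs the added delay. If the second link is also congestible, however, the first may eventually have to take more traffic. At that moment all its users pay the delay, so the moment must be chosen with care.

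On parallel links, a *window* consists of rates $0<r_0<r_1$ with $L_0=\lambda(r_0)<L_1=\lambda(r_1)$, and a set $S$ of links used by $x(r_0)$. All links used by $x(r_0)$ are strictly increasing, since a constant one would force $L_1=L_0$.

To *freeze* the window is to replace $\ell_i$ by $L_1$ on $(x_i(r_0),x_i(r_1)]$ for each $i\in S$. There is one exception. If some link has constant latency $L_1$, the window is *terminal*, and we instead add $L_1$ to $\ell_i$ on $(x_i(r_0),\infty)$. An ordinary window *covers* the rates in $(r_0,r_1)$, and a terminal one covers all $r>r_0$.

**Lemma 3.1.** *Freeze at most countably many windows with disjoint intervals $(r_0,r_1)$, and let $f$ be an equilibrium of rate $r$. If $r$ is not covered, then $\hat C(f)\le\operatorname{Eq}(r)$. Otherwise one of the following holds for the window that covers $r$.*

- ***Frozen case.*** *We have $f_i=x_i(r_0)$ on $S$. For some $L\in(L_0,L_1]$, every other link has $\ell_i(f_i)\ge L$, and $\hat\ell_i(f_i)=L$ if it is used.*
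- ***Released case.*** *We have $\hat C(f)\le rL_1$ and $r_1>r\ge r_1-\sum_{i\in S}\big(x_i(r_1)-x_i(r_0)\big)$.*

## 4. Parallel links with affine latencies

**Theorem 4.1.** *Every network of parallel links with affine latencies admits a mechanism with $\operatorname{ePoA}\le5/4$.*

The mechanism is explicit. When the price of anarchy reaches $5/4$, it freezes the links whose free-flow latency is below three quarters of the equilibrium latency. The window ends when the demand has doubled. Together with the two-link lower bound of CMP, this gives:

**Corollary 4.2.** *The best guarantee valid for all affine parallel-link networks lies between $1.191$ and $1.25$.*

## 5. Parallel links with polynomial latencies

Let $\rho_d$ be the supremum, over parallel-link networks of degree at most $d$, of the infimum of $\operatorname{ePoA}$ over mechanisms.

**Theorem 5.1.** *As $d\to\infty$,*
$$\rho_d=(1+o(1))\,\frac{d}{\mathrm e\ln d}.$$

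The constant comes from a classical fact about differential inequalities with a shifted argument: $\varphi'(u)\ge\theta\varphi(u+1)$ has no positive solution on a half-line when $\theta>1/\mathrm e$ (see Győri and Ladas, 1991). A quantitative version shows that the price of anarchy can exceed the claimed value by a fixed factor only on short ranges of demand. Freezing carries the network across those ranges.

## 6. General networks

**Theorem 6.1.** *There is an absolute constant $c_0>0$ such that every network with affine latencies and $m\ge2$ edges admits:*

*(a) a mechanism with $\operatorname{ePoA}\le4/3-c_0/m^7$;*

*(b) a mechanism under which every Beckmann equilibrium $f$, of any rate, satisfies*
$$\hat C(f)\le\Big(\frac43-\frac{c_0}{\ln^2m}\Big)\operatorname{Opt}(|f|).$$

Both parts rest on the fact that the nearly worst rates form short, widely separated clusters. Near each cluster, the potential resembles that of Pigou's network. For (a), one jump per cluster suffices.

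Part (b) constrains many edges at once. The difficulty is that the binding constraints may move from edge to edge as the demand changes, while a large jump on every edge would be too costly at higher demands. We therefore choose shadow prices for several demands together, with a logarithmic discount for reusing an edge. The discount keeps the prices in place.

## 7. Discussion

Added delays improve the worst case of selfish routing even when the demand is unknown, and this is not limited to few links, affine latencies or parallel networks. Several questions remain. The exact constant in Corollary 4.2 is unknown, as is whether the margins in Theorem 6.1 can be made independent of $m$. The construction in part (b) solves a nonconvex problem, and we do not claim that it is efficient. Finally, our results do not cover several origin-destination pairs with independently varying demands.

## Appendix A. Proofs for Sections 3 and 4

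**Proof of Lemma 3.1.** If $r$ is not covered, the latencies at $x(r)$ are unchanged. So $\lambda(r)$ is a level, and $\hat C(f)\le r\lambda(r)$.

Let $r$ be covered, and let $L$ be a level at $r$. At a level at most $L_0$, no link carries more than $x_i(r_0)$. Hence $L>L_0$. Also $L\le L_1$, either because $L_1$ is a level at $r_1$ or, in a terminal window, because of the constant link.

A link outside $S$ is unmodified wherever its original latency lies in $(L_0,L_1]$, and lower values are raised to at most $L_0$. So it satisfies $\ell_i(f_i)\ge L$, and $\hat\ell_i(f_i)=L$ if it is used.

If $L<L_1$ or the window is terminal, each $i\in S$ carries exactly $x_i(r_0)$. This is the frozen case. Otherwise the links outside $S$ carry $x_i(r_1)$ and those in $S$ carry at least $x_i(r_0)$. This is the released case. ∎

**Proof of Theorem 4.1.** Write $\ell_i(t)=a_it+b_i$. The function $\lambda$ is concave: it is the inverse of the convex function $L\mapsto\sum_{a_i>0}(L-b_i)^+/a_i$, truncated at the smallest constant latency.

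We choose windows from left to right. Let $r_0$ be the first rate after the previous window at which $\operatorname{PoA}=5/4$, and stop if there is none. By Fact 2.1, the ratio starts below $5/4$. Set $r_1=2r_0$, and change units so that $r_0=\lambda(r_0)=1$. Put
$$x=x(1),\qquad\beta=\sum_ib_ix_i,\qquad\mu=\lambda(2)=1+t .$$
By (2.1), $\Phi(2)=8/5$ and $\operatorname{Opt}'(1)=\mu$. Convexity gives
$$\tfrac54\operatorname{Opt}(r)\ge1+\tfrac54\mu(r-1).\tag{A.1}$$
Moreover $\Phi(1)=(1+\beta)/2$, and concavity of $\lambda$ gives $\Phi(2)\ge\Phi(1)+(1+\mu)/2$. Thus
$$t+\beta\le\tfrac15.\tag{A.2}$$

If $t=0$, then $\lambda=1$ on $[1,\infty)$. By (A.1), $\operatorname{PoA}\le5/4$ there, and we stop. Otherwise freeze $S=\{i:b_i<3/4\}$, and stop if the window is terminal. Since $\operatorname{PoA}(2)\le2\mu/(4/5+\mu)\le6/5$, the construction can continue after an ordinary window, and $\operatorname{PoA}\le5/4$ at all uncovered rates. It remains to bound $\hat C(f)$ by the right side of (A.1) at covered rates.

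*Frozen case.* Let $X=\sum_{i\notin S}x_i$. Then
$$\hat C(f)=1+L(r-1)+(L-1)X.$$
A link outside $S$ with $x_i>0$ has $x_i\le1/(4a_i)$, and its load has grown by $(L-1)/a_i\ge4(L-1)x_i$. No load has decreased, so $(L-1)X\le(r-1)/4$. The bound follows because $L+\frac14\le\frac54\mu$.

*Released case.* For $i\in S$ we have $1/a_i=x_i/(1-b_i)\le(1+4b_i)x_i$. By (A.2),
$$2-r\le t\sum_{i\in S}\frac1{a_i}\le t(1+4\beta)\le t\Big(\frac95-4t\Big)<\frac13 .$$
Since $t/\mu\le1/6$, this gives $t\le\mu(r-1)/4$. Therefore
$$\hat C(f)\le\mu r=1+t+\mu(r-1)\le1+\tfrac54\mu(r-1).\qquad∎$$

## Appendix B. Proof of Theorem 5.1

Put $h=\ln\kappa=\ln(d+1)/d$. We show that $h\rho_d\to1/\mathrm e$.

### B.1. The upper bound

Fix $\varepsilon\in(0,1/2)$, and set $\tau=1-\varepsilon$ and $\theta=(1+\varepsilon)/(\mathrm e\tau)$. Write $r=\mathrm e^{hu}$ and $\varphi(u)=\Phi(r)$, so that $\varphi'(u)=h\operatorname{Eq}(r)$ is nondecreasing. Call $u$, and the rate $r$, *bad* if $\varphi'(u)>\theta\varphi(u+\tau)$. By (2.1), every other rate satisfies
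$$\operatorname{Eq}(r)\le\frac{\theta\kappa}{h}\operatorname{Opt}(\kappa^{-\varepsilon}r).\tag{B.1}$$

**Lemma B.1.** *Every component of the set of bad rates is an interval $(r_0,r_1)$ with $0<r_0<r_1<\infty$ and $\lambda(r_1)\le A\lambda(r_0)$, where $A>1$ depends only on $\varepsilon$.*

*Proof.* We always have $\varphi(u+\tau/2)\ge(\tau/2)\varphi'(u)$. Let $\omega=\tau\varphi'/\varphi$. For bad $u$ it follows that
$$\varphi'(u+\tau/2)\le2\mathrm e\,\varphi'(u),\qquad\omega(u+\tau/2)\le4\mathrm e.\tag{B.2}$$
Using $\mathrm e^y\ge\mathrm ey$, a bad $u$ also satisfies
$$\omega(u)\ge\theta\tau\exp\Big(\frac1\tau\int_u^{u+\tau}\omega\Big)\ge\max\Big\{\frac1{\mathrm e},\ (1+\varepsilon)\min_{[u,u+\tau]}\omega\Big\}.$$
If all of $[u,u+(n+1)\tau]$ is bad, iteration gives $\omega(u+\tau/2)\ge(1+\varepsilon)^n/\mathrm e$. By (B.2), the length of a component in the variable $u$ is therefore bounded in terms of $\varepsilon$. Iterating the first inequality of (B.2) then bounds $\operatorname{Eq}(r_1)/\operatorname{Eq}(r_0)$. ∎

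The endpoints of a component are not bad. If $\lambda(r_0)=\lambda(r_1)$, then $\operatorname{PoA}\le\operatorname{PoA}(r_0)$ on the component, because $\operatorname{Opt}(r)/r$ is nondecreasing. Freeze every other component, with
$$S=\{i:\ x_i(r_0)>0,\ x_i(r_1)\le\kappa^\varepsilon x_i(r_0)\}.$$
By (B.1), the ratio at uncovered rates is at most $\theta\kappa/h$. The same holds in the released case, where $\hat C(f)\le\operatorname{Eq}(r_1)$ and $r\ge\kappa^{-\varepsilon}r_1$.

In the frozen case, let $x=x(r_0)$ and $X=\sum_{i\notin S}x_i$. Then
$$\hat C(f)\le\operatorname{Eq}(r_0)+AL_0(r-r_0)+AL_0X,$$
and $L_0(r-r_0)\le\Phi(r)\le\operatorname{Opt}(r)$.

To bound $X$, take $i\notin S$ with $x_i>0$. The convex function $s\mapsto\ln\ell_i(\mathrm e^s)$ rises by at most $\ln A$ on $[\ln x_i,\ln x_i+\varepsilon h]$. With $k=\ln A/(\varepsilon h)$, it follows that
$$\ell_i(\xi x_i)\ge\xi^kL_0\qquad(0\le\xi\le1).$$
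Let $\sigma=\ln k/(2k)$, take $d$ large, and consider an optimal flow of rate $r_0$. If link $i$ carries at least $\mathrm e^{-\sigma}x_i$, it costs at least $L_0x_i/(2\sqrt k)$. Otherwise it has lost at least $\sigma x_i/2$ of its load. All lost load goes to links loaded beyond their equilibrium values, where the latency is at least $L_0$. Hence
$$L_0X\le(2\sqrt k+2/\sigma)\operatorname{Opt}(r_0)=o(1/h)\operatorname{Opt}(r),$$
uniformly over networks. So $\limsup_d h\rho_d\le\theta$, and we let $\varepsilon\to0$.

### B.2. The lower bound

Let $\xi=1/\ln d$, $w=\xi h$ and $n=\lceil(\ln d+2)/\xi\rceil$. Take a main link $\ell_0(t)=t^d$ and side links
$$\ell_j(t)=b_j+d^{-1}(t/w)^d,\qquad b_j=\mathrm e^{j\xi},\qquad1\le j\le n.$$
Then $W=nw=O(h\ln d)$. For every $Q>0$,
$$\sum_{b_j\le Q}wb_j\le\frac{wQ}{1-\mathrm e^{-\xi}}=(1+o(1))hQ.\tag{B.3}$$

Fix a mechanism and put $P=\hat\ell_0(1)\ge1$. Load the main link with $1$. Give each side link the largest load $t$ with $\hat\ell_j(t)\le P$, or $0$ if there is none. This is an equilibrium with level $P$ and cost at least $P$. Let $r$ be its rate. Only side links with $b_j\le P$ are used, and each carries at most $w(Pd)^{1/d}$.

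*Case 1: $P\le d$.* The side loads are at most $w(1+3h)$, and $3hW\le w$ for large $d$. So $r$ can be routed with $\mathrm e^{-h}$ on the main link and at most $w$ on each side link with $b_j\le\mathrm e^{1+2\xi}P$. Enough such links exist, because $b_n\ge\mathrm e^2d$. By (B.3),
$$\operatorname{Opt}(r)\le\frac1{d+1}+\frac Wd+(\mathrm e+o(1))hP=(\mathrm e+o(1))hP.$$

*Case 2: $d<P\le d\,2^{d+1}$.* The side loads are at most $(2+o(1))w$. Multiply them by $\mathrm e^{-h}$ and move the difference to the main link. By (B.3),
$$\operatorname{Opt}(r)\le(1+3hW)^{d+1}+\frac{3WP}{d+1}+(2+o(1))hP=(2+o(1))hP.$$

*Case 3: $P>d\,2^{d+1}$.* Consider instead an equilibrium of rate $2$. Either the main link carries at least $1$, or some side link carries at least $1/n$. The cost is at least $\min\{P,W^{-d}/(nd)\}\ge d\,2^{d+1}$ for large $d$, whereas $\operatorname{Opt}(2)\le2^{d+1}$.

In every case, $\operatorname{ePoA}\ge(1-o(1))/(\mathrm eh)$. ∎

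## Appendix C. Proof of Theorem 6.1

We use $m$ only as an upper bound on the number of edges, so we may assume it is large. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $m\to\infty$, uniformly over networks.

Write $\ell_e(t)=a_et+b_e$ and $\langle f,g\rangle=\sum_ea_ef_eg_e$, with seminorm $\|\cdot\|$. A dot denotes the ordinary product of edge vectors. Then
$$B(f)=\tfrac12\|f\|^2+b\cdot f,\qquad C(f)=2B(f)-b\cdot f.$$
Scaling flows shows that $\Phi(r)/r^2$ is nonincreasing. In particular, $\operatorname{Opt}(r)=\Phi(2r)/2\le2\Phi(r)$.

A *step* $(e,c,J)$ adds $J$ to the latency of $e$ at loads above $c$. It adds $J(f_e-c)^+$ to the potential. It adds the same amount to the cost, plus $Jc$ if $f_e>c$.

### C.1. Nearly worst rates

Define the continuous nonnegative function
$$\gamma(r)=\frac1{\Phi(r)}\Big[\Phi(2r)-2\Phi(3r/2)+\min_{|f|=r}\big(B(f)+\tfrac12b\cdot f\big)\Big].$$
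It gives a margin below $4/3$ that survives small perturbations.

**Lemma C.1.** *Let $f$ have rate $r$, and let $H\le\gamma(r)\Phi(r)/20$. Suppose that, for some $L$,*
$$\hat C(f)\le\min\{rL,C(f)\}+H,\qquad B(f)+rL/2\le\Phi(3r/2)+H.$$
*Then $\hat C(f)\le(4/3-\gamma(r)/4)\operatorname{Opt}(r)$.*

*Proof.* We have $\hat C(f)\le2\Phi(3r/2)-2B(f)+3H$ and $\frac12\hat C(f)\le B(f)-\frac12b\cdot f+\frac12H$. Adding them gives $\frac32\hat C(f)\le\Phi(2r)-\gamma(r)\Phi(r)+\frac72H$. Now use $\Phi(2r)=2\operatorname{Opt}(r)\le4\Phi(r)$. ∎

To *normalize at $r$* is to change units so that $r=1$ and $\lambda(3/2)=1$. We then put $v=x(3/2)$ and
$$D(f)=\tfrac12\|f-v\|^2+\big(\ell(v)\cdot f-|f|\big).$$
Both terms are nonnegative. Expanding the square gives
$$B(f)=|f|-\tfrac12\|v\|^2+D(f),\qquad C(f)\le|f|+2D(f)-\langle v,v-f\rangle.\tag{C.1}$$

**Lemma C.2.** *Normalize at $r$, suppose $\gamma=\gamma(r)\le1$, and let $y$ attain the minimum in the definition of $\gamma(r)$. Then $D\le\gamma$ at each of $y$, $x(1)$ and $x(2)$. Moreover, $\|v\|^2=1+O(\sqrt\gamma)$, $\Phi(1)=\frac12+O(\sqrt\gamma)$, and*
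$$\rho^2\Phi(1)\le\Phi(\rho)\le B(\rho y)\le\rho^2\Phi(1)+3\rho\gamma\qquad(0\le\rho\le1).\tag{C.2}$$

*Proof.* By (C.1) and $D(v)=0$,
$$D(y)+D(x(2))+\tfrac12b\cdot y=\gamma\Phi(1)\le\gamma,$$
and $D(x(1))\le D(y)$. Hence $1\le\langle v,y\rangle+b\cdot y\le1+\gamma$. Since $\|v\|^2\le3/2$ and $\|y-v\|^2\le2\gamma$, we obtain the estimate for $\|v\|$, and (C.1) gives that for $\Phi(1)$. Finally, $B(\rho y)\le\rho^2B(y)+\rho\,b\cdot y$ and $B(y)\le\Phi(1)+\gamma$. ∎

**Lemma C.3.** *For a small absolute constant $\gamma_0>0$, the set $\{r:\gamma(r)\le\gamma_0\}$ is compact in $(0,\infty)$. If $u$ belongs to it and $r\ge5u/4$, then*
$$u=O(\gamma(r))\,r,\qquad\frac{\Phi(u)}u=O(\gamma(r))\,\frac{\Phi(r)}r.$$

*Proof.* On this set, Lemma C.2 and (C.1) give $\Phi(r/2)\Phi(2r)/\Phi(r)^2=\frac34+O(\sqrt{\gamma_0})$. By Fact 2.1, this ratio tends to $1$ at $0$ and at $\infty$. Compactness follows.

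The estimates are trivial if $\gamma(r)>\gamma_0$. Otherwise normalize at $r$. On $[u,2u]$, the convex function $\Phi$ lies within $\gamma_0\Phi(u)$ of its chord. Together with (C.2), this gives
$$\tfrac1{32}u^2\Phi(1)-O(u\gamma(r))\le\Phi(u)-2\Phi(9u/8)+\Phi(5u/4)\le2\gamma_0u^2\Phi(1)+O(u\gamma(r)).$$
Thus $u=O(\gamma(r))$, and (C.2) gives the second estimate. ∎

Each part of the theorem uses parameters $\delta=o(1)$ and $\alpha=o(\delta^2)$. Let $r_1$ be the least rate with $\gamma\le\alpha$, and let $r_{i+1}$ be the least such rate in $[5r_i/4,\infty)$. By Lemma C.3, these *critical rates* are finite in number, and $r_i=O(\alpha)r_{i+1}$. Outside the intervals $[r_i,5r_i/4)$ we have $\gamma>\alpha$.

Normalize at a critical rate. By (2.1), (C.1) and Lemma C.2,
$$\tfrac43\operatorname{Opt}(r)\ge r+\tfrac13(r-1)-O(\sqrt\alpha).\tag{C.3}$$
Call $a_ev_e^2$ the *mass* of edge $e$. The total mass is $1+o(1)$. Let $F_0$ be the set of edges of positive mass with $x_e(1),x_e(2)\le(1+\delta)v_e$. By Lemma C.2, the other edges have total mass $O(\alpha/\delta^2)=o(1)$.

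For $\rho\in[1-3\delta,3/2]$, let $g^\rho$ be the flow of rate $\rho$ on the segment from $(1-3\delta)x(1)$ to $(1-3\delta)x(2)$. Then
$$g_e^\rho\le(1-2\delta)v_e\quad(e\in F_0),\qquad D(g^\rho)\le(\tfrac92+o(1))\delta^2\le5\delta^2.\tag{C.4}$$

**Lemma C.4.** *Let $f$ have rate $r\in[1-2\delta,5/4]$. Suppose that $\Theta\ge0$ and $L$ satisfy*
$$B(f)+\Theta-Lr\le B(g^\rho)-L\rho+\delta^2\qquad\text{for all }\rho\in[1-3\delta,3/2].$$
*Then $D(f)+\Theta\le6\delta^2$ and $1-6\delta\le L\le1+24\delta^2$.*

*Proof.* By (C.1) and (C.4), $D(f)+\Theta+(1-L)(r-\rho)\le6\delta^2$. Take $\rho=r$, $\rho=1-3\delta$ and $\rho=3/2$. ∎

### C.2. Arbitrary user equilibria

We prove (a) with $\delta=m^{-2}$ and $\alpha=m^{-7}$. At each critical rate, normalize and choose $e\in F_0$ of mass $\mu\ge1/(2m)$. Since $a_ev_e\le1$, we have $v_e\ge\mu$. Add the step
$$c=(1-\delta)v_e,\qquad J=10\delta/v_e\le20/m.$$

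In the original units, the threshold chosen for $r_i$ cannot be reached at rates below $r_i/(3m)$. The intervals $I_i=[r_i/(3m),5r_i/4]$ are disjoint. By Lemma C.3, the heights of the steps with $5r_i/4\le r$ have a sum $\zeta$ satisfying
$$r\zeta=O(\gamma(r)\Phi(r)/m).\tag{C.5}$$
Let $f$ be a user equilibrium of rate $r$.

*Step 1: Rates at which only earlier steps matter.* Suppose that $\gamma(r)>\alpha$ and that $f$ reaches only thresholds counted in $\zeta$. Let $L$ be the shortest path length for $\ell(f)$. Every used path has modified latency at most $L+\zeta$. By convexity,
$$\Phi(3r/2)\ge B(f)+\ell(f)\cdot(x(3r/2)-f)\ge B(f)+rL/2-r\zeta.$$
So Lemma C.1 applies with $H=r\zeta$. This covers all rates outside the intervals $I_i$.

*Step 2: A price for the current step.* Let $r\in I_i$ and normalize at $r_i$. By (C.5) at $r_i$, the earlier steps have total height $\zeta=o(\alpha)$.

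Set $p=0$ if $f_e<c$, and $p=J$ if $f_e>c$. If $f_e=c$, let $L'$ and $L''$ be the least $\ell(f)$-lengths of paths that use and avoid $e$, respectively. Let $p$ then be the point of $[0,J]$ nearest to $L''-L'$. In this case the equilibrium conditions bound the $\ell(f)$-length of a used path by $\min\{L',L''\}+\zeta$ if it uses $e$, and by $\min\{L'+J,L''\}+\zeta$ otherwise.

In all three cases, add $p$ to the length $\ell_e(f_e)$, and let $L$ be the resulting shortest path length. Every used path then has length at most $L+\zeta$. Hence, for every flow $g$,
$$B(f)+pf_e-Lr+\tfrac12\|g-f\|^2\le B(g)+pg_e-L|g|+r\zeta.\tag{C.6}$$

*Step 3: The case $r<1-2\delta$.* Suppose $f_e\ge c$, and take $g=ry$. By Lemma C.2, $y_e/v_e=1+O(\sqrt{m\alpha})=1+o(\delta)$. So $f_e-g_e\ge\delta v_e/2$. Now (C.6) and (C.2) give $\mu\delta^2/8=O(\alpha)$, a contradiction. Thus $f_e<c$, and Step 1 applies.

*Step 4: The case $r\ge1-2\delta$.* By (C.4) and (C.6), Lemma C.4 applies with $\Theta=p\delta v_e$. It gives $pv_e\le6\delta$, so $p<J$ and $f_e\le c$. Nobody pays the current step, and
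$$\hat C(f)\le C(f)+r\zeta\le rL-pc+2r\zeta.\tag{C.7}$$
If $r>1+2\delta$, we only need the consequence $\hat C(f)\le r+O(\delta^2)$.

Otherwise take $g=x(1)$ in (C.6). Since $D(f)\ge\mu\delta^2/2$ and $D(g)\le\alpha$, we get
$$2\delta\big(pv_e+|1-L|\big)\ge\mu\delta^2/2-O(\alpha).$$
Both $\delta^2$ and $\sqrt\alpha$ are $o(\mu\delta)$. So (C.7) and the bounds on $L$ give $\hat C(f)\le r-\mu\delta/4+o(\mu\delta)$. Also $\langle v,f\rangle\le r+D(f)$, so (C.1) gives $\hat C(f)\le r-(1-r)+o(\mu\delta)$.

Comparing with (C.3), we obtain $\hat C(f)\le\frac43\operatorname{Opt}(r)-\mu\delta/7$ throughout Step 4. Since $\operatorname{Opt}(r)=O(1)$ and $\alpha=o(\mu\delta)$, the ratio is at most $4/3-\alpha/4$ at every rate. ∎

### C.3. Beckmann equilibria

We first bound the loads that can occur over a whole range of demands.

**Lemma C.5.** *Consider a mechanism made of steps. Let $z_e(R)$ be the supremum of $f_e$ over Beckmann equilibria of rate at most $R$. Then $\|z(R)\|^2\le RL$ for every level $L$ at $R$.*

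*Proof.* Take finitely many equilibria $f^j$ with nondecreasing rates $\rho_j\le R$ and nondecreasing levels $L_j\le L$. Put $f^0=0$ and $\rho_0=L_0=0$. Each $f^j$ minimizes $\hat B(g)-L_j|g|$, and $\hat B-\frac12\|\cdot\|^2$ is convex. Therefore
$$\|f^j-f^{j-1}\|^2\le(\rho_j-\rho_{j-1})(L_j-L_{j-1}).$$
The coordinatewise maximum of the $f^j$ has norm at most $\sum_j\|f^j-f^{j-1}\|$. By Cauchy–Schwarz, this is at most $\sqrt{RL}$. Such maxima approximate $z(R)$. ∎

To prove (b), put $\Lambda=\ln m$ and
$$\alpha=\Lambda^{-2},\qquad\delta=\Lambda^{-0.9},\qquad N=\lceil\Lambda^{0.55}\rceil,\qquad K=\Lambda^{0.1}.$$
We treat the critical rates in increasing order. The steps added at stage $i$ will have three properties.

- **(P1)** They change neither the Beckmann equilibria of rate at most $(1-2\delta)r_i$ nor their costs.
- **(P2)** With $\eta=O(KN\delta)$, they satisfy $\sum Jc\le\eta\Phi(r_i)$ and $\sum Jx_e(\rho)\le\eta\,\Phi(r_i)^{0.45}\Phi(\rho)^{0.55}$ for all $\rho\ge r_i$.
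- **(P3)** After they are added, the ratio is at most $4/3-\alpha$ on $[(1-2\delta)r_i,5r_i/4]$.

*Step 1: These properties suffice.* Let $r\ge5r_i/4$ and $\rho\in[r,2r]$. The values $\Phi(r_j)$ grow geometrically, and $\Phi(r_i)=O(\gamma(r)^2)\Phi(r)$ by Lemma C.3. Summing (P2) over stages $1,\dots,i$ gives
$$\sum J\big(c+x_e(\rho)\big)=O\big(\eta\gamma(r)^{0.9}\big)\Phi(r)=o\big(\max\{\gamma(r),\alpha\}\big)\Phi(r),\tag{C.8}$$
because $\eta\alpha^{-0.1}=O(\Lambda^{-0.05})$.

Let $T$ be the potential of these steps, and let $f$ be an equilibrium of rate $r$ and level $L$. Then
$$T(f)\le T(x(r)),\qquad B(f)+rL/2\le\Phi(3r/2)+T(x(3r/2)).$$
If $\gamma(r)>\alpha$, then (C.8) shows that Lemma C.1 applies. Before the first stage it applies with $H=0$. With (P1) and (P3), the final mechanism therefore has ratio at most $4/3-\alpha/4$ at every rate.

*Step 2: Choice of edges.* Normalize at $r_i$. Let $T_0$ be the potential of the earlier steps, and put $\Psi=B+T_0$. By (C.8), those steps have $\sum Jc=o(\alpha)$, and $T_0=o(\alpha)$ on the convex hull of $0$, $x(1)$ and $x(2)$.

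First consider higher rates. Let $z^k$ be the vector of Lemma C.5 for the original network, at the rate where $\Phi=2^k\Phi(1)$. Since $\operatorname{Eq}\le2\Phi$, we have $\|z^k\|=O(2^{k/2})$. So $w=\sum_{k\ge1}2^{-0.55k}z^k$ has norm $O(1)$, and
$$x_e(\rho)=O(\Phi(\rho)^{0.55})\,w_e\qquad(\rho\ge1).\tag{C.9}$$
The edges with $w_e>Kv_e$ have total mass $O(K^{-2})$.

Next consider lower rates. By Lemma C.2, $b\cdot x(1)=\Phi(1)-\frac12\|x(1)\|^2=O(\sqrt\alpha)$. For $\rho\in[1-3\delta,1]$, it follows that
$$\rho^2\Phi(1)\le\min_{|g|=\rho}\Psi(g)\le\Psi(\rho x(1))\le\rho^2\Phi(1)+o(\delta^2).$$
Put $R=1-2\delta$. By convexity, the levels for $\Psi$ at $R$ are $R+o(\delta)$. By strong convexity, its equilibria $f$ of rate $R$ satisfy $\|f-Rv\|=o(\delta)$.

Let $z=z(R)$ be the vector of Lemma C.5 for $\Psi$. Then $z\ge f$, and
$$\langle v,z-f\rangle\le\|v\|\|z\|-\langle v,f\rangle=o(\delta).$$
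Hence $\langle v,(z-Rv)^+\rangle=o(\delta)$. By Markov's inequality, the edges with $z_e>(1-3\delta/2)v_e$ have total mass $o(1)$. Consequently,
$$F=\{e\in F_0:\ w_e\le Kv_e,\ z_e\le(1-3\delta/2)v_e\}$$
contains all but $o(1)$ of the mass.

*Step 3: Choice of steps.* We index equilibria by the sum of rate and level, which is the parametrization of Minty (1962). Let $s_0,\dots,s_N$ divide $[2-8\delta,2+2\delta]$ into equal parts. For $t\in\mathbb R_+^F$, define
$$G_k(t)=\min_g\Big\{\Psi(g)+\tfrac12(s_k-|g|)^2+\sum_{e\in F}t_eg_e/v_e\Big\},$$
where $g$ ranges over flows of all rates. Let $q$ be the concave $C^1$ function with $q(0)=0$ and
$$q'(u)=1-\delta-\frac{\delta}{4\Lambda}\ln(m^2u)\qquad(m^{-2}\le u\le1),$$
with $q'$ constant on either side of this interval. Thus $1-3\delta/2\le q'\le1-\delta$.

Choose $t^0,\dots,t^N\in\mathbb R_+^F$ to maximize
$$\sum_kG_k(t^k)-\sum_{e\in F}q(\bar t_e),\qquad\text{where }\bar t=\sum_kt^k.$$
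A maximizer exists, since each $G_k$ is continuous and at most $s_k^2/2$. On each $e\in F$, add the step
$$c_e=q'(\bar t_e)v_e,\qquad J_e=2\bar t_e/v_e.$$
Since $c_e\ge z_e$, property (P1) holds.

Put $\Gamma_k(t)=G_k(t)-\sum_et_ec_e/v_e$. Replacing $t^k$ by any $t\ge0$ cannot increase the objective, so
$$\Gamma_k(t)+\sum_eR_e\le\Gamma_k(t^k),\qquad R_e=\int_{\bar t_e}^{\bar t_e+t_e-t_e^k}\big(q'(\bar t_e)-q'(u)\big)\,du\ge0.\tag{C.10}$$
In particular, $t^k$ maximizes $\Gamma_k$. This is the Lagrangian dual of minimizing $\Psi(g)+\frac12(s_k-|g|)^2$ subject to $g_e\le c_e$ on $F$. By strong duality, some flow $f^k$ satisfying these constraints attains $G_k(t^k)$.

By (C.1), $\Gamma_k(0)\ge s_k-\frac12-\frac12\|v\|^2$. Testing $G_k(t^k)$ with the flow $g^1$ of (C.4) therefore gives
$$0\le\Gamma_k(t^k)-\Gamma_k(0)\le\tfrac12(s_k-2)^2+6\delta^2-\tfrac\delta2\sum_et_e^k.$$
Thus $\sum_e\bar t_e=O(N\delta)=o(1)$. With (C.9) and $w_e\le Kv_e$ on $F$, this proves (P2).

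*Step 4: The new steps are rarely paid.* Let $T_1$ be the potential of the new steps. Let $f$ be an equilibrium for $\Psi+T_1$, with rate $r\in[1-2\delta,5/4]$ and level $L$. Since $T_1(g^\rho)=0$, Lemma C.4 applies with $\Theta=T_0(f)+T_1(f)$.

If $r\ge1+\delta$, then $\hat C(f)\le rL\le r+30\delta^2$, and (C.3) gives (P3) at this rate.

Otherwise $|r+L-s_k|\le10\delta/N$ for some $k$. By the optimality conditions, $f$ minimizes $\Psi(g)-L|g|+\sum_et_eg_e/v_e$ for some $t$ with $0\le t\le2\bar t$. Here $t_e=0$ if $f_e<c_e$, and $t_e=2\bar t_e$ if $f_e>c_e$. Put $V=\Psi(f)+T_1(f)$. Then
$$\Gamma_k(t)\ge V+\min_{\rho\in\mathbb R}\big\{L(\rho-r)+\tfrac12(s_k-\rho)^2\big\}=V+L(s_k-r)-\tfrac12L^2.$$
On the other hand, strong convexity and $t^k\le2\bar t$ give
$$\Gamma_k(t^k)+\tfrac12\|f-f^k\|^2\le V+\tfrac12(s_k-r)^2.$$
Combining these two bounds with (C.10), we find
$$\sum_eR_e+\tfrac12\|f-f^k\|^2\le\tfrac12(s_k-r-L)^2\le\frac{50\delta^2}{N^2}.\tag{C.11}$$

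Suppose $f_e>c_e$ and $\bar t_e\ge m^{-2}$. Then $t_e-t_e^k\ge\bar t_e$ and $2\bar t_e\le1$, so
$$R_e\ge\frac\delta{4\Lambda}\int_{\bar t_e}^{2\bar t_e}\ln(u/\bar t_e)\,du\ge\frac{\delta\,\bar t_e}{12\Lambda}.$$
Since $J_ec_e\le2\bar t_e$, (C.11) yields
$$\sum_{e\in F:\,f_e>c_e}J_ec_e\le\frac2m+O\Big(\frac{\delta\Lambda}{N^2}\Big)=o(\delta).$$
The rest of the added cost is at most $\Theta+o(\alpha)$. Hence $\hat C(f)\le C(f)+o(\delta)$.

*Step 5: The thresholds lower the cost.* We have $f^k_e\le(1-\delta)v_e$ on $F$, and $\|f-f^k\|=o(\delta)$ by (C.11). So the edges of $F$ contribute at least $\delta-o(\delta)$ to $\langle v,v-f\rangle$. The other edges have mass $o(1)$, and $\|f-v\|^2\le12\delta^2$. By Cauchy–Schwarz, they contribute $o(\delta)$ in absolute value.

By (C.1), (C.3) and $r\ge1-2\delta$,
$$\hat C(f)\le r-\delta+o(\delta)\le\tfrac43\operatorname{Opt}(r)-\delta/4.$$
Since $\operatorname{Opt}(r)=O(1)$ and $\alpha=o(\delta)$, this proves (P3), and with it part (b). ∎
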